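\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Xvec}{\mathbf{X}}

\begin{document}

\title{Heavy-Quark Potential from Gauge/Gravity Duality:\\ Boundary Corrections to All Orders in $1/L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heavy-quark potential is calculated at one loop in a general class of confining warped geometries, keeping the regions where the string bends towards the quark and the antiquark. We find that every inverse power of the separation $L$ comes from the $D$ massless modes and is fixed by a single reflection coefficient. The leading correction to the Arvis potential is $-\pi^3Db_2/60L^4$, with $b_2=\frac12\int_0^\infty x^2Y'(x)^2dx$, where $Y(x)$ is the profile of the string in the fifth dimension. Hence $b_2$ is positive, whereas the value measured in three-dimensional $\mathrm{SU}(2)$ gauge theory is negative. We evaluate $b_2$ in closed form for Witten's geometries. We also show that the series in $1/L$ diverges, that its Borel transform has a double pole fixed by the classical potential, and that the series determines the warp factor uniquely.
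\end{abstract}

\tableofcontents

\section{Introduction}

Lattice calculations show that the energy of a long flux tube between static quarks stays close to the Arvis potential \cite{Arvis},
\begin{equation}
V_A(L)=\frac{L}{l_s^2}\sqrt{1-2\lambda},\qquad \lambda=\frac{\pi D\,l_s^2}{24L^2}.
\end{equation}
Here $1/l_s^2$ is the string tension and $D$ is the number of directions transverse to the tube. Effective string theory explains this agreement. Lorentz invariance restricts the potential to the form \cite{LW,AF,AK}
\begin{equation}
V(L)=V_A(L)+2\mu-\frac{\pi^3D\,b_2}{60L^4}+O(L^{-6}),\label{eq:EST}
\end{equation}
where $\mu$ renormalizes the quark mass and $b_2$ multiplies the boundary operator $l_s^{-2}(\partial_t\partial_x\Xvec)^2$. The coefficient $b_2$ is measured to be negative in three-dimensional $\mathrm{SU}(N)$ gauge theories \cite{Brandt17,Brandt21} and positive in the $\mathbb Z_2$ gauge model \cite{Billo}. Albert and Homrich recently showed that unitarity and analyticity of the reflection amplitude allow either sign \cite{AH}.

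Gauge/gravity duality offers a way to calculate such coefficients. The flux tube is represented by a string that lies near the minimum of a warp factor and climbs to the boundary at its two ends \cite{Maldacena,Witten}. Aharony and Field calculated $b_2$ for a string that stays at the minimum and ends on D-branes. They left the Wilson loop, for which the string has to climb, as an open problem \cite{AF}. Vyas studied the climbing regions at large $D$ and argued that the massless modes there, rather than the heavy modes, give the leading correction \cite{Vyas}. He wrote the potential as $(1+h(L))V_A(L)$. The function $h(L)$ was not determined, and was estimated to be positive and proportional to $L^{\beta-1}$ with a free exponent $0<\beta<1$.

The purpose of this paper is to calculate the effect of the climbing regions. We use the same model as Ref.~\cite{Vyas}, a Nambu-Goto string with one warped extra dimension. We work at one loop, that is at order $l_s^0$, but to all orders in $1/L$ and with an exponentially small remainder. The massless modes do turn out to be responsible for all power corrections. However, $h(L)$ is negative and falls as $L^{-5}$ once the quark mass is removed. Its coefficient is an explicit integral of the warp factor, and it is parametrically larger than the D-brane result of Ref.~\cite{AF}. The full series contains enough information to reconstruct the warp factor.

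Several of the ingredients are known. The fluctuations of the hanging string and the L\"uscher term were studied in Refs.~\cite{GO,KSSW}, and the exponential corrections to the classical potential in Refs.~\cite{GO98,CGH}. The semi-infinite string and its wave equations were analyzed by Kiritsis, Mazzanti and Nitti in connection with Langevin dynamics \cite{KMN}. Normal frequencies at finite separation were obtained numerically in Ref.~\cite{NT}. Expressing a Casimir energy through a reflection coefficient is standard \cite{JR}, and has been done for flux tubes with the reflection amplitude as an input \cite{CFGT,AH}. Here the amplitude is derived from the geometry, and the reduction to it is justified for a string whose shape itself depends on $L$. Finally, Hashimoto reconstructed the metric from the classical potential at all separations \cite{Hashimoto}. Our uniqueness result uses only the asymptotic series, to which the classical potential contributes no inverse power.

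The paper is organized as follows. In Sec.~\ref{sec:geometry} we describe the long string and its fluctuations. In Sec.~\ref{sec:heavy} we show that the heavy mode, and the massless modes of high frequency, produce no inverse powers of $L$. In Sec.~\ref{sec:massless} we treat the remaining modes and obtain the potential to all orders. In Sec.~\ref{sec:b2} we calculate the leading corrections and compare them with earlier results. In Sec.~\ref{sec:inverse} we show what the full series knows about the geometry. The last section collects the results.

\section{The Long String in a Confining Geometry}\label{sec:geometry}

We consider the metric
\begin{equation}
ds^2=F(Y)\left(dt^2+dx^2+d\Xvec^2+dY^2\right),
\end{equation}
with the quark at $x=0$, the antiquark at $x=L$, and the boundary at $Y=0$. We make two assumptions about the warp factor.
\begin{enumerate}
\item[(i)] $F$ is smooth, and $F'<0$ between $Y=0$ and a nondegenerate minimum at $Y^*$. Absorbing $F(Y^*)$ into the tension $1/l_s^2$, we have $F=1+\frac12M^2(Y-Y^*)^2+\dots$ with $M>0$.
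\item[(ii)] For some $p\ge2$, the function $Y^pF(Y)$ is positive and three times continuously differentiable up to $Y=0$. Asymptotically AdS spaces have $p=2$.
\end{enumerate}
In estimates, $C$ denotes constants that depend only on $F$, and lengths are measured in units of $1/M$.

A static string has energy $l_s^{-2}\int F\sqrt{1+Y'^2}\,dx$. Its first integral $c$ is the force between the quarks in units of the tension:
\begin{equation}
\frac{F}{\sqrt{1+Y'^2}}=c\equiv\sqrt{1+\epsilon^2},\qquad \frac{dV_{\rm cl}}{dL}=\frac{c}{l_s^2}.\label{eq:first}
\end{equation}
It is convenient to use $v=\sqrt{F^2-1}$ in place of $Y$. The function $\eta(v)=-dY/dv$ is smooth at $v=0$, with $\eta(0)=1/M$, and falls as $v^{-1-1/p}$. We also define a coordinate $y$ along the string by $dy=\sqrt{1+Y'^2}\,dx$, so that the induced metric is $F(dt^2+dy^2)$. On the left half of the string,
\begin{equation}
x_\epsilon(v)=\int_v^\infty\frac{c\,\eta\,dv'}{\sqrt{v'^2-\epsilon^2}},\qquad
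y_\epsilon(v)=\int_v^\infty\frac{F\eta\,dv'}{\sqrt{v'^2-\epsilon^2}}.\label{eq:xy}
\end{equation}
The midpoint is at $v=\epsilon$. Thus $L=2x_\epsilon(\epsilon)$, and the range of $y$ is $\ell=2y_\epsilon(\epsilon)$.

Setting $\epsilon=0$ gives a semi-infinite string attached to one quark. For it $x_0(v)=M^{-1}\log(A/v)+O(v)$ at small $v$, which defines a constant $A>0$. Its squared slope will be central:
\begin{equation}
w(x)\equiv Y'(x)^2=F^2-1=A^2e^{-2Mx}\left(1+O(e^{-Mx})\right)\qquad(x\to\infty).\label{eq:w}
\end{equation}
Near the quark $w\sim x^{-2p/(p+1)}$, so $\int_0^\infty x^nw\,dx$ converges for every $n\ge1$.

To evaluate $L$ at small $\epsilon$, we subtract from $\eta$ the constant $1/M$ on $v<1$. The subtracted piece integrates to $M^{-1}\operatorname{arccosh}(1/\epsilon)$. In the rest we may set $\epsilon=0$, with an error $O(\epsilon)$. This gives $L/2=M^{-1}\log(2A/\epsilon)+O(\epsilon)$. The substitution $v'=\epsilon\cosh\xi$ shows that $L(\epsilon)$ is monotonic for small $\epsilon$ and bounded otherwise, so the solution at large $L$ is unique. We also have $(\ell-L)/2=\int_\epsilon^\infty\eta\sqrt{v^2-\epsilon^2}\,dv/(F+c)$. Therefore
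\begin{equation}
\epsilon=2Ae^{-ML/2}\left(1+O(\epsilon)\right),\qquad
\ell=L+2y_*+O(\epsilon),\qquad y_*=\int_0^\infty(F-1)\,dx,\label{eq:eps}
\end{equation}
where the last integral is taken along the semi-infinite string. Integrating the force, we recover the known form of the classical potential,
\begin{equation}
V_{\rm cl}=\frac{L}{l_s^2}+\text{const}-\frac{2A^2}{Ml_s^2}\,e^{-ML}\left(1+O(e^{-ML/2})\right).\label{eq:Vcl}
\end{equation}

We turn to the fluctuations. Expanding the Nambu-Goto action in $\Xvec$ and using (\ref{eq:first}) gives
\begin{equation}
S_T=\frac{c}{2l_s^2}\int dt\,dx\left[(1+Y'^2)(\partial_t\Xvec)^2+(\partial_x\Xvec)^2\right].\label{eq:ST}
\end{equation}
The massless modes thus see an ordinary string with constant tension and an extra mass density $Y'^2$ near its ends.

There is one more normal fluctuation, in the $(x,Y)$ plane, which we call the heavy mode. Measured in proper length, each normal displacement $\psi$ has the action $\frac1{2l_s^2}\int dt\,dy\,[(\partial_t\psi)^2+(\partial_y\psi)^2+q\psi^2]$. The potential $q=\partial_y^2\psi/\psi$ can be read off from any static solution. Rigid translations along $\Xvec$ and along $x$ provide the solutions $\psi=\sqrt F$ and $\psi=\sqrt F\,\partial_yY$. Using $(\partial_yY)^2=1-c^2/F^2$ and writing $a(Y)=F'/F$, we obtain for the transverse and the heavy mode
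\begin{equation}
q_T=\frac{a'}2+\frac{a^2}4-\frac{c^2}{2F^2}\Big(a'-\frac{a^2}2\Big),\qquad
q_H=\frac{a'}2+\frac{a^2}4+\frac{c^2}{2F^2}\Big(a'-\frac{3a^2}2\Big).\label{eq:q}
\end{equation}
Near the quark both behave as $\nu(\nu+1)/y^2+O(1/y)$, with $\nu=p/2$, and the normal modes vanish as $y^{\nu+1}$. Far out on the semi-infinite string, $q_T=O(e^{-2My})$ and $q_H=M^2+O(e^{-My})$.

Let $q^L$ denote either potential at separation $L$, and $q^\infty$ its counterpart on the semi-infinite string. We will need the estimate
\begin{equation}
|q^L(y)-q^\infty(y)|\le C\epsilon\qquad\text{for }0<y\le\ell/2.\label{eq:compare}
\end{equation}
To prove it, note first that the explicit dependence of (\ref{eq:q}) on $c$ contributes $O(\epsilon^2)$, uniformly in $Y$. What remains is the effect of the shift $\delta y=y_\epsilon(v)-y_0(v)\ge0$, which we bound using (\ref{eq:xy}).
\begin{itemize}
\item For $v\ge1$ we have $\delta y\le C\epsilon^2y^{2p+1}$ and $|\partial_yq^\infty|\le Cy^{-3}$. The product is $O(\epsilon^2)$.
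\item For $2\epsilon\le v\le1$ we have $\delta y\le C\epsilon^2/v^2$ and $|\partial_yq^\infty|\le Cv$. The product is $O(\epsilon)$.
\item For $v\le2\epsilon$, the semi-infinite string at the same $y$ has a still smaller $v$, because $\delta y\ge0$. Both potentials are then within $O(\epsilon)$ of $q^\infty(\infty)$.
\end{itemize}
This establishes (\ref{eq:compare}).

Let $\omega_n^2$ be the eigenvalues of $\hat H=-\partial_y^2+q^L$. We regulate the zero-point energy with a cutoff $\Lambda\ge2M$ on the Euclidean frequency:
\begin{equation}
E[\hat H]=\frac1{2\pi}\int_0^\Lambda d\kappa\,\log\frac{\det(\hat H+\kappa^2)}{\det(\hat H+\Lambda^2)}
=-\frac1\pi\sum_n\int_0^\Lambda\frac{\kappa^2d\kappa}{\omega_n^2+\kappa^2}.\label{eq:E}
\end{equation}
A mode with $\omega_n\ll\Lambda$ contributes $\omega_n/2-\Lambda/\pi$, as it should. The one-loop potential is
\begin{equation}
V_1(L)=D\,E[\hat H_T]+E[\hat H_H].
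\end{equation}

\section{The Heavy Mode and the Short Waves}\label{sec:heavy}

We first remove the dependence of the potentials on $L$. Let $\tilde H$ be the operator on $0<y<\ell$ whose potential equals $q^\infty$ on the left half and is symmetric about the midpoint. By (\ref{eq:compare}) and the min-max principle, corresponding eigenvalues of $\hat H$ and $\tilde H$ differ by at most $C\epsilon$.

To sum these shifts we need a lower bound on the frequencies. Since $q$ is bounded below, $\omega_n^2\ge(n\pi/\ell)^2-C$. For the transverse modes, the trace of the Green function of (\ref{eq:ST}) gives
\begin{equation}
\omega_1^{-2}\le\sum_n\omega_n^{-2}=\int_0^L(1+Y'^2)\,\frac{x(L-x)}{L}\,dx\le CL^2.
\end{equation}

For the heavy mode, consider first the semi-infinite string. The static solution $\sqrt F\,\partial_yY$ is positive, so the spectrum is nonnegative. This is also the only static solution that decays at infinity, and it grows as $y^{-\nu}$ at the quark, so zero is not an eigenvalue. The continuum begins at $M^2$, and hence there is a gap. The gap persists for large finite $L$. To see this, localize a trial function with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ and $\chi_2$ vary only in the middle third of the string. This costs $O(L^{-2})$, and each piece sees the potential of a semi-infinite string up to exponentially small terms.

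Together these bounds give $\omega_n\ge n/CL^2$ in all cases. The derivative of the $n$th term of (\ref{eq:E}) with respect to $\omega_n^2$ is at most $\min(1/4\omega_n,\,\Lambda^3/3\pi\omega_n^4)$. Summing over $n$, we find
\begin{equation}
E[\hat H]=E[\tilde H]+O\!\left(\epsilon L^2\log\Lambda L\right).\label{eq:replace}
\end{equation}

The operator $\tilde H$ splits into a Dirichlet and a Neumann problem at the midpoint. We shift the coordinate to $s=y-y_*$, so that $s-x\to0$ far out on the semi-infinite string. The midpoint is then at $\bar s=\ell/2-y_*=L/2+O(\epsilon)$. Let $\varphi(\kappa,s)$ be the solution of
\begin{equation}
-\partial_s^2\varphi+q^\infty\varphi=-\kappa^2\varphi\label{eq:schr}
\end{equation}
that behaves at the quark as $y^{\nu+1}$ times a positive constant independent of $\kappa$. Up to a factor independent of $\kappa$, the Gelfand-Yaglom formula \cite{GY} reads
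\begin{equation}
\det(\tilde H+\kappa^2)=\varphi(\kappa,\bar s)\,\partial_s\varphi(\kappa,\bar s).\label{eq:GY}
\end{equation}

The singular end does not spoil this formula. Write $W(\chi,\varphi)=\chi\,\partial_s\varphi-\varphi\,\partial_s\chi$, and let $\chi$ be the solution that obeys the condition at $\bar s$. The diagonal Green function is $\chi\varphi/W(\chi,\varphi)$, and $\chi\varphi=\partial_sW(\chi,\partial_{\kappa^2}\varphi)$. The quark end contributes nothing to the integral over $s$, because there $\chi=O(y^{-\nu})$ and $\partial_{\kappa^2}\varphi=O(y^{\nu+3})$. The end $\bar s$ gives $\partial_{\kappa^2}\log\varphi$ in the Dirichlet case and $\partial_{\kappa^2}\log\partial_s\varphi$ in the Neumann case.

Now set $k=\kappa$ for the transverse modes and $k=\sqrt{\kappa^2+M^2}$ for the heavy mode. For the rest of this section we take $k\ge M/2$, which covers the heavy mode at every frequency. Let $e(\kappa,s)$ be the solution of (\ref{eq:schr}) that behaves as $e^{-ks}$ at infinity, and let $J(\kappa)=W(e,\varphi)$. Iterating the Volterra equation
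\begin{equation}
e(s)=e^{-ks}+\int_s^\infty\frac{\sinh k(s'-s)}{k}\left[q^\infty(s')-q^\infty(\infty)\right]e(s')\,ds'\label{eq:volterra}
\end{equation}
shows that, beyond a fixed point $s_1$, both $e^{ks}e$ and $-e^{ks}\partial_se/k$ equal $1+O(e^{-Ms}/k)$.

The operator $-\partial_s^2+q^\infty+\kappa^2$ is strictly positive on the half line. For the heavy mode this was shown above, and for the transverse modes it follows from the positive static solution $\sqrt F$. Hence $e$ has no zeros and $J>0$. Integrating $\partial_s(\varphi/e)=J/e^2$ gives $\varphi=JeI$, with $I(s)=\int_{-y_*}^sds'/e(s')^2$. It follows that
\begin{equation}
\varphi\,\partial_s\varphi=\frac{J^2(1-\varrho^2)}{-4e\,\partial_se},\qquad\varrho\equiv1+2I\,e\,\partial_se.
\end{equation}
The product $e^2I$ is the diagonal Green function on the half line. At $s_1$ it is at most $C/k$, by continuity for bounded $k$ and by comparison with a constant potential for large $k$. Using the estimate of $e$ between $s_1$ and $\bar s$, we obtain
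\begin{equation}
2ke^{-2k\bar s}I(\bar s)=1+O\Big(e^{-2k(\bar s-s_1)}+\int_{s_1}^{\bar s}e^{-2k(\bar s-s)-Ms}ds\Big)=1+O\big(\bar s\,e^{-M\bar s}/k\big).
\end{equation}
Therefore $\varrho(\bar s)=O(\bar se^{-M\bar s}/k)$, and
\begin{equation}
\log\det(\tilde H+\kappa^2)=2k\bar s+\log\frac{J^2}{4k}+O\big(\bar s\,e^{-M\bar s}/k\big),\qquad k\ge M/2.\label{eq:high}
\end{equation}

The first term is linear in $\ell$ and the second is independent of $L$. When inserted in (\ref{eq:E}), the error produces only a factor $\log\Lambda$. Thus the heavy mode and the short waves renormalize the tension and the quark mass, and are otherwise exponentially small.

\section{Reflection of the Massless Modes at the Boundary}\label{sec:massless}

It remains to treat the transverse modes with $\kappa<M/2$. For these we return to the coordinate $x$ on the semi-infinite string, where (\ref{eq:ST}) gives
\begin{equation}
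u''=\kappa^2\left(1+w(x)\right)u.\label{eq:string}
\end{equation}
Let $u(\kappa,x)$ be the solution with $u(0)=0$ and $u'(0)=1$. Let $f(\kappa,x)=e^{-\kappa x}g(\kappa,x)$ be the solution defined by
\begin{equation}
g(x)=1+\frac\kappa2\int_x^\infty\left(1-e^{-2\kappa(x'-x)}\right)w(x')\,g(x')\,dx'.\label{eq:g}
\end{equation}
By (\ref{eq:w}), the iteration converges for $\operatorname{Re}\kappa>-M$, and $g=1+O(e^{-2Mx})$ is analytic there. The solutions of the last section are $\varphi=\sqrt F\,u$ and $e=\sqrt Ff$. Since $ds=F\,dx$, we have $J=fu'-f'u$, and in particular $J(0)=1$.

For $|\operatorname{Re}\kappa|<M$ we can expand
\begin{equation}
2\kappa\,u(\kappa,x)=J(\kappa)f(-\kappa,x)-J(-\kappa)f(\kappa,x).\label{eq:expand}
\end{equation}
The function $J$ has no zeros in $\operatorname{Re}\kappa\ge0$. A zero with $\operatorname{Re}\kappa>0$ would be an eigenvalue $-\kappa^2$ of a nonnegative operator. On the imaginary axis $J(-\kappa)=\overline{J(\kappa)}$, so a zero there would force $u$ to vanish identically. We can therefore define the reflection coefficient
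\begin{equation}
r(\kappa)=\frac{J(-\kappa)}{J(\kappa)}\equiv e^{\theta(\kappa)}.
\end{equation}
It is analytic near the imaginary axis and near $0\le\kappa<M$, and $\theta$ is odd.

We now bound $r$ and find its expansion. For $0<\kappa<M$, set $\hat u=\kappa u/J$. This function is positive, since $J>0$ and (\ref{eq:string}) makes $u$ convex. By (\ref{eq:expand}), $\hat u=\sinh\kappa x-\frac12(r-1)e^{-\kappa x}+o(e^{-\kappa x})$. Integrating the derivative of the Wronskian of $\sinh\kappa x$ and $\hat u$ from $0$ to $\infty$ gives
\begin{equation}
r-1=2\kappa\int_0^\infty w\,\hat u\,\sinh\kappa x\,dx.\label{eq:rminus}
\end{equation}
The difference $\sinh\kappa x-\hat u$ vanishes at both ends, so
\begin{equation}
\hat u(x)=\sinh\kappa x-\kappa\int_0^\infty\sinh(\kappa x_<)\,e^{-\kappa x_>}\,w(x')\,\hat u(x')\,dx',\label{eq:LS}
\end{equation}
where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $x'$. Hence $0<\hat u<\sinh\kappa x$, and
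\begin{equation}
1<r(\kappa)<1+2\kappa\int_0^\infty w\sinh^2\kappa x\,dx,\qquad0<\kappa<M.\label{eq:rbound}
\end{equation}
Each iteration of (\ref{eq:LS}) costs at most a factor $\kappa^2\int xw\,dx$ relative to $\sinh\kappa x$. One iteration, inserted in (\ref{eq:rminus}), gives $\theta=\theta_3\kappa^3+\theta_5\kappa^5+O(\kappa^7)$, where
\begin{equation}
\theta_3=2\int_0^\infty x^2w\,dx,\qquad
\theta_5=\frac23\int_0^\infty x^4w\,dx-2\int_0^\infty\Big(\int_x^\infty x'w(x')\,dx'\Big)^2dx.\label{eq:theta}
\end{equation}

We can now complete the determinant. For $|\kappa|\le M/2$ we have $e=e^{-\kappa s}(1+O(e^{-2Ms}))$ and $\partial_se=e^{-\kappa s}(-\kappa+O(e^{-2Ms}))$. For $0<\kappa\le M/2$, Eq.~(\ref{eq:expand}) then gives
\begin{equation}
\varphi(\bar s)=\frac{Je^{\kappa\bar s}}{2\kappa}\left(1-re^{-2\kappa\bar s}+\delta_1\right),\qquad
\partial_s\varphi(\bar s)=\frac{Je^{\kappa\bar s}}{2\kappa}\left(\kappa+\kappa re^{-2\kappa\bar s}+\delta_2\right),
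\end{equation}
with $\delta_i=O(e^{-2M\bar s})$. The $\delta_i$ are analytic in $\kappa$ and vanish at $\kappa=0$. Cauchy's estimate on $|\kappa|\le1/\bar s$ therefore also gives $\delta_i=O(\kappa\bar se^{-2M\bar s})$. By (\ref{eq:rbound}), $\theta\le C\kappa$ on this interval, so $1-re^{-2\kappa\bar s}\ge1-e^{-\kappa\bar s}$ for large $L$. It follows that, uniformly down to $\kappa=0$,
\begin{equation}
\log\det(\tilde H_T+\kappa^2)=2\kappa\bar s+\log\frac{J^2}{4\kappa}+\log\left(1-r^2e^{-4\kappa\bar s}\right)+O\big(\bar se^{-2M\bar s}\big).\label{eq:low}
\end{equation}

The first two terms are those of (\ref{eq:high}). In the third we may replace $2\bar s$ by $L$, with an error $O(\epsilon)$. Combining (\ref{eq:replace}), (\ref{eq:high}) and (\ref{eq:low}), we arrive at our main result. For every $\gamma<M/2$, as $L\to\infty$ and uniformly in the cutoff,
\begin{equation}
\boxed{\,V_1(L)=\alpha_1\ell+\alpha_0+\frac D{2\pi}\int_0^{M/2}d\kappa\,\log\left(1-r(\kappa)^2e^{-2\kappa L}\right)+O\Big(e^{-\gamma L}\log\frac\Lambda M\Big),}\label{eq:main}
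\end{equation}
where $\alpha_0$ and $\alpha_1$ depend on $\Lambda$ but not on $L$.

By (\ref{eq:eps}), the first two terms renormalize the tension and the quark mass, up to an exponentially small amount. A different local regulator would add integrals of local functions of $Y$ and $c$ along the string. The bounds on $\delta y$ in Sec.~\ref{sec:geometry} show that these too are linear in $L$ up to a constant and an exponentially small remainder. The inverse powers of $L$ in (\ref{eq:main}) are therefore unambiguous.

To display them, expand the logarithm and put $\tau=2j\kappa$ in its $j$th term. Since $\theta\le C\kappa$, the region $\tau>M$ contributes $O(e^{-ML})$. Up to this error, the third term of (\ref{eq:main}) is
\begin{equation}
-\frac D{4\pi}\int_0^Md\tau\,e^{-\tau L}B(\tau),\qquad
B(\tau)=\sum_{j=1}^\infty\frac1{j^2}\;r\Big(\frac\tau{2j}\Big)^{2j}.\label{eq:B}
\end{equation}
The sum converges uniformly near $\tau=0$, because $2j\,\theta(\tau/2j)=O(\tau^3/j^2)$. Watson's lemma now gives the complete asymptotic series $-\frac D{4\pi}\sum_{n\ge0}B^{(n)}(0)L^{-n-1}$, with
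\begin{equation}
B^{(n)}(0)=n!\sum_{0\le i\le n/3}\frac{2^{i-n}\,\zeta(n+2-i)}{i!}\;[\kappa^n]\,\theta(\kappa)^i.\label{eq:coeff}
\end{equation}
Here $[\kappa^n]$ extracts the coefficient of $\kappa^n$.

\section{The Leading Corrections to the Arvis Potential}\label{sec:b2}

The first terms of the series are
\begin{equation}
-\frac{\pi D}{24L}-\frac{\pi^3D\,b_2}{60L^4}-\frac{\pi^5D\,\theta_5}{504L^6}-\frac{2\pi^5D\,b_2^2}{21L^7}+O(L^{-8}),\label{eq:series}
\end{equation}
where comparison with (\ref{eq:EST}) identifies $b_2=\theta_3/4$. In terms of the geometry,
\begin{equation}
\boxed{\,b_2=\frac12\int_0^\infty x^2Y'(x)^2dx=\frac12\int_0^{Y^*}dY\sqrt{F^2-1}\left(\int_0^Y\frac{d\tilde Y}{\sqrt{F(\tilde Y)^2-1}}\right)^2>0.}\label{eq:b2}
\end{equation}

This formula has a simple meaning. The climbing part of the string carries an excess mass $w/l_s^2$ per unit length, and $2b_2/l_s^2$ is its moment of inertia about the quark. The total excess mass diverges, but it does not enter because the quark does not move.

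There are two checks. First, no term in $L^{-2}$ appears, as Lorentz invariance requires \cite{LW}. Second, the zeros of $1-r^2e^{-2\kappa L}$ at $\kappa=i\omega$ lie at $\omega_n=n\pi/L-4b_2(n\pi)^3/L^4+\dots$. This is the shift of the one-phonon levels found in Ref.~\cite{AK}, with the same $b_2$ as in the ground state.

As examples we take the warp factors of Witten's models \cite{Witten},
\begin{equation}
F=\rho^{n/2},\qquad dY=-\frac n{2M}\frac{d\rho}{\sqrt{\rho^n-1}},\qquad\rho\ge1,
\end{equation}
where $M$ equals the Kaluza-Klein mass. The case $n=3$ is the D4-brane model of a four-dimensional gauge theory and has $p=3$. The case $n=4$ is the $\mathrm{AdS}_5$ soliton, which models a three-dimensional theory and has $p=2$. Define $\xi(\rho)=\int_\rho^\infty d\rho'/(\rho'^n-1)$. Then (\ref{eq:b2}) becomes
\begin{equation}
b_2=\frac{n^3I_n}{16M^3},\qquad I_n=\int_1^\infty\xi^2d\rho=2\int_1^\infty\frac{\rho-1}{\rho^n-1}\,\xi\,d\rho.
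\end{equation}
For $n=3$ we substitute $2\rho+1=\sqrt3\cot\phi$, and for $n=4$ we substitute $\rho=\tan(\frac\pi4+\phi)$. This leaves tabulated integrals:
\begin{align}
I_3&=-\frac4{\sqrt3}\int_0^{\pi/6}\Big[\frac13\log\Big(2\sin\big(\tfrac\pi6-\phi\big)\Big)+\frac\phi{\sqrt3}\Big]d\phi=\frac{2}{3\sqrt3}\,\mathrm{Cl}_2\Big(\frac\pi3\Big)-\frac{\pi^2}{54},\\
I_4&=\frac12\int_0^{\pi/4}\Big(\phi-\frac\pi4-\frac12\log\tan\phi\Big)(1-\tan\phi)\,d\phi=\frac\pi8\log2-\frac{\pi^2}{48},
\end{align}
where $\mathrm{Cl}_2$ is the Clausen function. Hence
\begin{equation}
M^3b_2=\begin{cases}\dfrac{3\sqrt3}8\,\mathrm{Cl}_2\Big(\dfrac\pi3\Big)-\dfrac{\pi^2}{32}\approx0.351,&n=3,\\[3mm]
\dfrac\pi2\log2-\dfrac{\pi^2}{12}\approx0.266,&n=4.\end{cases}\label{eq:witten}
\end{equation}
The ten-dimensional theories contain further world-sheet fields, some of them classically massless. We omit them, as does Ref.~\cite{Vyas}. They do not mix with $\Xvec$ at quadratic order and so leave $r(\kappa)$ unchanged, but they make their own contributions to the potential.

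For a string ending on D-branes at the minimum, $b_2$ comes from a loop of heavy modes and is of order $l_s^2/M$ \cite{AF}. For a Wilson loop we find that it is already present classically and is of order $1/M^3$. It is larger by the factor $(l_sM)^{-2}$, which is large in a weakly curved background.

Comparing with Ref.~\cite{Vyas}, and removing the constant, we find
\begin{equation}
h(L)=-\frac{\pi^3D\,b_2\,l_s^2}{60L^5}+O(L^{-7}).\label{eq:h}
\end{equation}
The estimate $h\propto L^{\beta-1}$ was obtained by holding the slope of the string fixed across a region whose width grows with $L$. By (\ref{eq:w}), the slope in fact decays over a distance $1/M$ that does not depend on $L$.

Equation (\ref{eq:h}) can also be resummed in $\lambda$ at the large-$D$ saddle point \cite{Alvarez} used in Ref.~\cite{Vyas}. This step is less controlled than the rest of the paper, and nothing below depends on it. It relies on zeta-function regularization, is of first order in $b_2$, and omits all other higher-derivative terms.

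At large $D$, the Lorentz-invariant boundary Lagrangian \cite{Billo} reduces to $b_2l_s^{-2}(\partial_t\partial_x\Xvec)^2/(1+(\partial_x\Xvec)^2)$. At the saddle point $\Xvec$ is Gaussian, with Lagrangian $[N(\partial_t\Xvec)^2+N^{-1}(\partial_x\Xvec)^2]/2l_s^2$ and $N=\sqrt{1-2\lambda}$. The mode sums at either end give
\begin{equation}
\langle(\partial_x\Xvec)^2\rangle=\frac{\pi Dl_s^2}{L^2}\zeta(-1)=-2\lambda,\qquad
\langle(\partial_t\partial_x\Xvec)^2\rangle=-\frac{\pi^3Dl_s^2}{N^2L^4}\zeta(-3).
\end{equation}
The potential therefore shifts by $-\pi^3Db_2/[60L^4(1-2\lambda)^2]$, which multiplies the leading term of (\ref{eq:h}) by $(1-2\lambda)^{-5/2}$.

\section{Confining Geometry from the Heavy-Quark Potential}\label{sec:inverse}

The function $B(\tau)$ is the Borel transform of the series in $1/L$. By (\ref{eq:B}) and (\ref{eq:rbound}), it is analytic near the interval $0\le\tau<2M$ and satisfies $B\ge\pi^2/6$ on it. We now show that it is singular at the end of this interval.

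Write (\ref{eq:g}) as $g-1=g_0+K(g-1)$, where $K$ is the integral operator and $g_0=K1$. Using (\ref{eq:w}), we find
\begin{equation}
g_0=\frac{\kappa^2A^2e^{-2Mx}}{4M(M+\kappa)}+O(e^{-3Mx}),
\end{equation}
where the remainder is analytic for $\operatorname{Re}\kappa>-3M/2$. On functions that are $O(e^{-2Mx})$, the operator $K$ is analytic near $\kappa=-M$ and is a contraction for large $x$. Hence $f(\kappa,x)$ has a simple pole at $\kappa=-M$.

The residue solves (\ref{eq:string}) with $\kappa^2=M^2$ and behaves as $\frac14MA^2e^{-Mx}$. It therefore equals $\frac14MA^2f(M,x)$. Taking the Wronskian with $u$ shows that the residue of $J$ is $\frac14MA^2J(M)$. Only the term $j=1$ of (\ref{eq:B}) is singular at $\tau=2M$, so
\begin{equation}
r(\kappa)=\frac{MA^2}{4(M-\kappa)}+O(1),\qquad
B(\tau)=\frac{M^2A^4}{4(2M-\tau)^2}+O\Big(\frac1{2M-\tau}\Big).\label{eq:pole}
\end{equation}
The series in $1/L$ thus diverges factorially in every geometry of our class. The position and the strength of the pole are fixed by the same two constants, $M$ and $A$, that describe the classical exponential term (\ref{eq:Vcl}).

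The series determines much more than these two constants. Suppose that two warp factors $F_1$ and $F_2$ satisfy (i) and (ii) and give the same coefficients $B^{(n)}(0)$ for all $n$. We will show that they coincide between the boundary and the minimum. The argument adapts Bennewitz's proof of the Borg-Marchenko theorem \cite{Bennewitz} to our singular endpoint.

In (\ref{eq:coeff}), the term $i=1$ is a nonzero multiple of $\theta_n$, and the terms $i\ge2$ involve only lower coefficients of $\theta$. By induction, the two functions $\theta$ have the same Taylor series. By analyticity, $r_1=r_2\equiv r$ along the whole imaginary axis.

Fix a value of $s$ that lies on both semi-infinite strings, and define
\begin{equation}
\psi_i=\frac{2\kappa\varphi_i}{J_i},\qquad Q(\kappa)=\psi_1e_2-\psi_2e_1.
\end{equation}
The function $Q$ is analytic in $\operatorname{Re}\kappa\ge0$. On the imaginary axis, (\ref{eq:expand}) gives $\psi_i=e_i(-\kappa)-r\,e_i(\kappa)$. The terms containing $r$ cancel in $Q$, leaving
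\begin{equation}
Q(\kappa)=e_1(-\kappa)e_2(\kappa)-e_2(-\kappa)e_1(\kappa).
\end{equation}
This is odd in $\kappa$, so $Q$ extends to an odd entire function.

Next we show that $Q$ is bounded. For each geometry, $J=fu'-f'u$ implies
\begin{equation}
\psi\,e=2F\Big(\frac{u'}{\kappa u}-\frac{f'}{\kappa f}\Big)^{-1}.\label{eq:psie}
\end{equation}
Multiplying (\ref{eq:string}) by $\bar u$ and integrating gives
\begin{equation}
\frac{u'\bar u}\kappa=\frac1\kappa\int_0^x|u'|^2dx'+\kappa\int_0^x(1+w)|u|^2dx'.
\end{equation}
The first term in the bracket of (\ref{eq:psie}) therefore has a positive real part when $\operatorname{Re}\kappa>0$. By (\ref{eq:volterra}), we have $-f'/\kappa f\to F$ and $e_1/e_2\to1$ as $|\kappa|\to\infty$, uniformly in the right half plane. Hence $\psi_ie_i$ is bounded there, and so is $Q$. A bounded odd entire function vanishes, so $Q=0$.

For $\kappa=i\omega$ with $\omega\ne0$, this says that $e_1\bar e_2$ is real for every $s$. The conserved Wronskian of $e_i$ and $\bar e_i$ gives $e_i\neq0$ and $\partial_s\arg e_i=-\omega/|e_i|^2$. The two phases differ by a constant, and therefore $|e_1|=|e_2|$. Letting $\omega\to0$ and using $e_i(0,s)=\sqrt{F_i}$, we find that $F_1$ and $F_2$ agree as functions of $s$.

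Each $F_i$ diverges only at its own quark, so the two strings begin at the same value of $s$. Finally, $dY/ds=\sqrt{1-F^{-2}}$ with $Y=0$ at the quark recovers $Y$. We conclude that
\begin{equation}
Y_1^*=Y_2^*,\qquad F_1(Y)=F_2(Y)\quad\text{for }0<Y\le Y^*.
\end{equation}

\section{Summary and Conclusions}

For every warp factor satisfying (i) and (ii), the heavy-quark potential through one loop is
\begin{equation}
V(L)=\frac L{l_s^2}+2\mu-\frac D{4\pi}\int_0^Md\tau\,e^{-\tau L}\sum_{j=1}^\infty\frac1{j^2}\;r\Big(\frac\tau{2j}\Big)^{2j},\label{eq:final}
\end{equation}
up to terms exponentially small in $L$, with $l_s$ and $\mu$ renormalized. The function $r$ is the reflection coefficient of a string whose mass density is $1+Y'(x)^2$. Equation (\ref{eq:final}) replaces the undetermined function $h(L)$ of Ref.~\cite{Vyas}. Its $L^{-4}$ term gives the Wilson-loop value of $b_2$ that was left open in Ref.~\cite{AF}, in general by (\ref{eq:b2}) and for Witten's warp factors by (\ref{eq:witten}).

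These are one-loop results. We have not calculated higher loops, which supply the remaining terms of the Arvis potential and which by power counting correct $b_2$ at relative order $Dl_s^2M^2$. Within this approximation, two features stand out.

The first is the sign of $b_2$. General principles of scattering theory do not fix it \cite{AH}, but the geometry does, since a moment of inertia is positive. Three-dimensional $\mathrm{SU}(2)$ gauge theory has $b_2/l_s^3=-0.0257(3)(38)(17)(3)$ in the continuum limit \cite{Brandt17,Brandt21}. No choice of warp factor in our class reproduces this sign at leading order. A holographic description of that flux tube must therefore contain world-sheet loops, or further world-sheet fields, whose effect outweighs the classical term (\ref{eq:b2}).

The second is that the long-distance expansion loses no information about the geometry. It diverges, but its Borel transform reproduces the mass and the coupling of the heavy mode through (\ref{eq:pole}). Its coefficients fix the warp factor all the way from the minimum to the boundary. This is a statement of uniqueness, and we have not studied how stable the reconstruction is when only a few coefficients are known.

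\end{document}
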